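\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bangle}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LM}{{\mathrm L^2(\mathcal M^{-1}dx\,dv)}}

\title[Kinetic decay with very weak confinement]{A short proof of kinetic decay\\ with very weak confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linear kinetic equations of Fokker-Planck or scattering type in the potential $\gamma\log\bangle x$, with $0\le\gamma<d$. Bouin, Dolbeault and Schmeiser have shown that the square of the natural weighted $\mathrm L^2$ norm of a solution is $O(t^{-(d-\gamma)/2})$. We give a short proof based on one explicit convolution and one weighted $\mathrm L^p$ estimate. It requires less of the initial datum and shows that the rate is optimal.
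\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the rate at which solutions of a linear kinetic equation vanish when the external force is attractive but too weak to retain the mass.

\medskip For $(x,v)\in\R^d\times\R^d$, we study the \emph{kinetic equation}
\begin{equation}\label{kin}
\partial_tf+v\cdot\nabla_xf-\nabla_xV\cdot\nabla_vf=\op Lf\,,\qquad V(x)=\gamma\,\log\bangle x\,,\qquad\bangle x:=\sqrt{1+|x|^2}\,.
\end{equation}
With $M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$, collisions are described by either
\begin{enumerate}
\item[(a)] the \emph{Fokker-Planck operator} $\op Lf=\nabla_v\cdot\big(M\,\nabla_v(f/M)\big)$, or
\item[(b)] the \emph{scattering operator} $\op Lf(v)=\int_{\R^d}\sigma(v,v')\,\big(f(v')\,M(v)-f(v)\,M(v')\big)\,dv'$.
\end{enumerate}
In case (b), $\sigma$ is a measurable function such that, for all $v$, $v'\in\R^d$,
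\[
\textbf{(H1)}\quad1\le\sigma(v,v')\le\overline\sigma\,,\qquad\quad
\textbf{(H2)}\quad\int_{\R^d}\big(\sigma(v,v')-\sigma(v',v)\big)\,M(v')\,dv'=0\,.
\]
The equilibrium $\mathcal M:=M\,e^{-V}$ has infinite mass if $\gamma<d$. By a solution we mean a distributional solution in $\mathrm C\big([0,\infty);\LM\big)$. As in~\cite{BDS}, we take for granted the classical Cauchy theory: solutions exist, are unique, and preserve sign and mass.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\gamma\in[0,d)$ and $k>\gamma/2$. In case {\rm(b)}, assume {\rm(H1)--(H2)}. There is a constant $C$, depending only on $d$, $\gamma$, $k$ and $\overline\sigma$, with the following property. If $f_0\in\LM$ and $\bangle x^kf_0\in\mathrm L^1(dx\,dv)$, then the solution of~\eqref{kin} with initial datum $f_0$ satisfies
\[
\forall\,t\ge0\,,\quad\|f(t)\|_\LM^2\le C\,\Big(\|f_0\|_\LM^2+\|\bangle x^kf_0\|_{\mathrm L^1(dx\,dv)}^2\Big)\,(1+t)^{-\frac{d-\gamma}2}\,.
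\]
\end{theorem}

This contains the main result of E.~Bouin, J.~Dolbeault and C.~Schmeiser on~\eqref{kin}, namely \cite[Theorem~1.4]{BDS}, where it is also assumed that $d\ge3$, $k>2$ and $|v|^kf_0\in\mathrm L^1(dx\,dv)$. These authors expected the exponent to be optimal, and our proof confirms it.

\begin{corollary}\label{cor:lower}
In the setting of Theorem~\ref{thm:main}, let $f_0\ge0$, $f_0\not\equiv0$. Then there is a constant $c>0$ such that $\|f(t)\|_\LM^2\ge c\,(1+t)^{-(d-\gamma)/2}$ for all $t\ge0$.
\end{corollary}

The proof in~\cite{BDS} builds on the $\mathrm L^2$ \emph{hypocoercivity} method of~\cite{Herau,DMS}, which had been adapted to $V=0$ in~\cite{BDMMS}. A modified entropy is defined through an elliptic equation, for which a Hessian estimate is needed. A hierarchy of moments in $x$ and $v$ is bounded by induction and transferred to the solution of the elliptic equation. An inhomogeneous \emph{Caffarelli-Kohn-Nirenberg inequality}, obtained by rearrangement, then leads to a nonlinear differential inequality. We are not aware of another proof of the theorem. See~\cite{BDZ} for a review of this strategy and~\cite{BMM} for a recent application in the half-space.

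\medskip None of these steps is needed here. We average the spatial density over balls of radius $R$ and write the error as an explicit convolution of its gradient. Applying this convolution to the equation for the flux gives, for any $R\ge1$,
\begin{equation}\label{key}
\|f(t)\|_\LM^2\le C\,\frac{R^2}t\,\|f(t/2)\|_\LM^2+\frac C{R^d}\,\sup_{0\le s\le t}\|\bangle x^{\gamma/2}f(s)\|_{\mathrm L^1(dx\,dv)}^2\,.
\end{equation}
If the mass spreads diffusively, the supremum is of order $t^{\gamma/2}$, and the theorem follows by taking for $R^2$ a small multiple of $t$. Diffusive spreading is deduced from the dissipation of an $\mathrm L^p$ norm with $p$ close to $1$, in the same way for (a) and (b). By contrast, the moment computation in \cite[Lemma~3.7]{BDS} is written out for (a) and uses the identity $\int v\,\op Lf\,dv=-\int v\,f\,dv$, which a general scattering operator does not satisfy.

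\medskip The ingredients have well-known origins. Comparing a function with its averages is the \emph{pseudo-Poincar\'e} approach to Nash's inequality~\cite{Nash,SC}, and the property of $e^{-V}$ which makes it work is the $A_1$ condition of B.~Muckenhoupt~\cite{Muck}. The product of the density with an antiderivative of the flux plays the role of the twist in~\cite{Herau,DMS}. Hypocoercive estimates integrated in time appear in~\cite{AAMN} and, with a right inverse of the divergence of Bogovski\u\i\ type, in~\cite{DHHM,Dietert}. These last two papers are the closest to our proof of~\eqref{key}. They deal with steady states of finite mass, and the algebraic rates of~\cite{Dietert} rest on an assumed moment bound. Deducing tail bounds from decay by weighted energy estimates is classical for parabolic equations~\cite{Aronson,Davies}, and is done in~\cite{Gaddy} for the kinetic Fokker-Planck equation with $p=2$ and a bounded potential. In our case decay and tails depend on each other, and we close the estimates by absorbing a supremum, as in the extrapolation argument of~\cite{Coulhon}.

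%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay estimate for the kinetic equation}

We establish~\eqref{key} in Section~\ref{sec:hypo}, estimate the moments in Section~\ref{sec:moments}, and combine the two in Section~\ref{sec:end}.

\subsection{Notations and dissipation estimates}

Let $n:=d-\gamma$, $d\mu:=\mathcal M\,dx\,dv$, $h:=f/\mathcal M$ and
\[
J_\kappa(t):=\int\bangle x^\kappa\,h(t)\,d\mu\,.
\]
We write $\|\cdot\|$ for the norm of $\mathrm L^2(d\mu)$, and $\|\cdot\|_V$, $\bangle{\cdot,\cdot}_V$ for the norm and scalar product of $\mathrm L^2(e^{-V}dx)$. We set $\op\Pi g:=\int_{\R^d}g\,M\,dv$ and $g^\perp:=g-\op\Pi g$, and $\nabla$ stands for $\nabla_x$. Constants $C$ depend only on $d$, $\gamma$, $\overline\sigma$ and the exponents involved. By treating the positive and negative parts of $f_0$ separately and using homogeneity, we may assume that
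\begin{equation}\label{norm}
h\ge0\,,\qquad\|h(0)\|\le1\,,\qquad J_k(0)\le1\,.
\end{equation}
In particular the conserved mass satisfies $J_0\le1$.

Equation~\eqref{kin} reads $\partial_th+\op Th=\mathcal Lh$. Here $\op T:=v\cdot\nabla-\nabla V\cdot\nabla_v$ is antisymmetric in $\mathrm L^2(d\mu)$ and, in cases (a) and (b) respectively,
\[
\mathcal Lh=\Delta_vh-v\cdot\nabla_vh\,,\qquad\mathcal Lh(v)=\int_{\R^d}\sigma(v,v')\,\big(h(v')-h(v)\big)\,M(v')\,dv'\,.
\]
In both cases $\op\Pi\mathcal L=0$. For (b), this is (H2). We start with an estimate of Stroock-Varopoulos type. Differential inequalities are understood after integration in time.

\begin{lemma}\label{lem:diss}
Assume either that $p=2$ and $\phi=1$, or that $p\in(1,2)$ and $\phi(t,x)$ is a smooth positive function with $\phi+|\partial_t\phi|+|\nabla\phi|=O(\bangle x^{-d})$. Then $g:=h^{p/2}$ satisfies
\begin{equation}\label{diss}
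\frac d{dt}\int\phi\,g^2\,d\mu+2\,(p-1)\int\phi\,|g^\perp|^2\,d\mu\le\int(\partial_t\phi+v\cdot\nabla\phi)\,g^2\,d\mu\,.
\end{equation}
\end{lemma}

\begin{proof}
The integrals are finite by H\"older's inequality. By the chain rule,
\begin{equation}\label{chain}
(\partial_t+\op T-\mathcal L)\,h^p=-\,\Gamma\,,\qquad\Gamma:=\mathcal L(h^p)-p\,h^{p-1}\mathcal Lh\,.
\end{equation}
We claim that $\Gamma\ge0$ and $\op\Pi\Gamma\ge2\,(p-1)\,\op\Pi|g^\perp|^2$. In case (a), we have $\Gamma=\frac4p\,(p-1)\,|\nabla_vg|^2$ and use the Gaussian Poincar\'e inequality $\op\Pi|\nabla_vg|^2\ge\op\Pi|g^\perp|^2$. In case (b), the weighted arithmetic-geometric mean inequality gives, for $a$, $b\ge0$,
\begin{multline*}
b^p-a^p-p\,a^{p-1}(b-a)-(p-1)\,\big(b^{p/2}-a^{p/2}\big)^2\\
=(2-p)\,b^p+2\,(p-1)\,(a\,b)^{p/2}-p\,a^{p-1}b\ge0\,.
\end{multline*}
Since $\sigma\ge1$, we get $\Gamma(v)\ge(p-1)\int|g(v')-g(v)|^2M(v')\,dv'$, and the claim follows. Integrating~\eqref{chain} against $\phi\,d\mu$ yields~\eqref{diss}.

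Let us justify these operations. In case (a), $h$ is smooth for $t>0$ by H\"ormander's theorem~\cite{Hormander}, and~\eqref{chain} is the limit of the same identity for $h+\eps$. In case (b), $\mathcal L$ is bounded on $\mathrm L^2(d\mu)$, so $h$ is absolutely continuous along almost every characteristic of $\op T$. To integrate, insert a cut-off $\chi(x/\lambda^2)\,\chi(v/\lambda)$. Its images under $\op T$ and under the adjoint of $\mathcal L$ are uniformly bounded and tend to $0$ pointwise as $\lambda\to\infty$. We pass to the limit by Fatou's lemma for $\Gamma$ and by dominated convergence for the other terms.
\end{proof}

With $p=2$ and $\phi=1$, we obtain the energy inequality
\begin{equation}\label{energy}
\|h(t)\|^2+2\int_{t_0}^t\|h^\perp(s)\|^2\,ds\le\|h(t_0)\|^2\qquad\forall\,t\ge t_0\ge0\,.
\end{equation}

\subsection{Hypocoercivity at scale \texorpdfstring{$R$}{R}}\label{sec:hypo}

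Fix $\eta\in\mathrm C_c^\infty(B_1)$ with $\int\eta\,dx=1$, and let $\eta_R:=R^{-d}\eta(\cdot/R)$. To a vector field $F$ we associate the scalar function
\[
\op K_RF(x):=\int_0^R\!\!\int_{\R^d}\eta(y)\,y\cdot F(x-s\,y)\,dy\,ds\,.
\]
The operator $\op K_R$ is a convolution with an integrable, compactly supported kernel. It therefore acts on distributions and commutes with derivatives. Since $y\cdot\nabla u(x-s\,y)=-\frac d{ds}u(x-s\,y)$, we have
\begin{equation}\label{inverse}
\op K_R\nabla u=u-\eta_R*u\,.
\end{equation}

\begin{lemma}\label{lem:conv}
For any $R\ge1$, any vector field $F$ and any function $u$ in $\mathrm L^2(e^{-V}dx)$,
\[
\|\op K_RF\|_V+\|\nabla\op K_RF\|_V\le C\,R\,\|F\|_V\quad\mbox{and}\quad\|\eta_R*u\|_V\le C\,R^{-d/2}\int_{\R^d}|u|\,e^{-V/2}\,dx\,.
\]
\end{lemma}

The elementary proof can be found in Appendix~\ref{app}. We can now prove~\eqref{key}.

\begin{lemma}\label{lem:hypo}
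For any $t>0$ and $R\ge1$,
\[
\|h(t)\|^2\le C\,\frac{R^2}t\,\|h(t/2)\|^2+\frac C{R^d}\,\sup_{0\le s\le t}J_{\gamma/2}(s)^2\,.
\]
\end{lemma}

\begin{proof}
Let $u:=\op\Pi h$, $j:=\op\Pi(v\,h)$, $P:=\op\Pi\big((v\otimes v-\op{Id})\,h\big)$ and $\ell:=\op\Pi(v\,\mathcal Lh)$. Integrating the equation against $M\,dv$ and $v\,M\,dv$ gives
\begin{equation}\label{macro}
\partial_tu+e^V\,\nabla\cdot(e^{-V}j)=0\,,\qquad\partial_tj+\nabla u=\ell+P\,\nabla V-\nabla\cdot P\,.
\end{equation}
The quantities $j$, $P$ and $\ell$ do not change if $h$ is replaced by $h^\perp$. Moreover $\ell=-j$ in case (a), and $|\mathcal Lh|\le\overline\sigma\,(|h^\perp|+\op\Pi|h^\perp|)$ in case (b). By the Cauchy-Schwarz inequality,
\[
\|j\|_V+\|P\|_V+\|\ell\|_V\le C\,\|h^\perp\|\,.
\]
Apply $\op K_R$ to the second equation in~\eqref{macro}. By~\eqref{inverse}, the function $w:=\op K_Rj$ solves
\[
\partial_tw=-\,u+\eta_R*u+r\,,\qquad r:=\op K_R(\ell+P\,\nabla V)-\sum_{i=1}^d\partial_i\op K_RP_i\,,
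\]
where the $P_i$ are the columns of $P$. As $\nabla V$ is bounded, Lemma~\ref{lem:conv} shows that
\[
\|w\|_V+\|\nabla w\|_V+\|r\|_V\le C\,R\,\|h^\perp\|\quad\mbox{and}\quad\|\eta_R*u\|_V\le C\,R^{-d/2}J_{\gamma/2}\,.
\]
The functions $w$, $\nabla w$ and $\partial_tw$ are continuous in time with values in $\mathrm L^2(e^{-V}dx)$, so we may test the first equation in~\eqref{macro} with $w\,e^{-V}$. Using $\|h\|^2=\|u\|_V^2+\|h^\perp\|^2$, we find
\begin{align*}
\frac d{dt}\bangle{u,w}_V&=\bangle{j,\nabla w}_V-\|u\|_V^2+\bangle{u,\eta_R*u+r}_V\\
&\le-\,\frac12\,\|h\|^2+C\,R^2\,\|h^\perp\|^2+C\,R^{-d}J_{\gamma/2}^2\,.
\end{align*}
We integrate over $[t/2,t]$. Since $|\bangle{u,w}_V|\le C\,R\,\|h\|^2$, it follows from~\eqref{energy} that
\[
\frac t4\,\|h(t)\|^2\le\frac12\int_{t/2}^t\|h(s)\|^2\,ds\le C\,R^2\,\|h(t/2)\|^2+C\,t\,R^{-d}\sup_{0\le s\le t}J_{\gamma/2}(s)^2\,.\qedhere
\]
\end{proof}

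\subsection{Moment estimates}\label{sec:moments}

As long as the solution decays at the expected rate, its mass spreads at most diffusively.

\begin{lemma}\label{lem:moments}
Assume~\eqref{norm} and let $\kappa\in(0,k)$, $t_\star>0$, $\Lambda\ge1$. If $\|h(t)\|\le\Lambda\,(1+t)^{-n/4}$ on $[0,t_\star]$, then
\[
J_\kappa(t)\le C\,\Lambda\,(1+t)^{\kappa/2}\qquad\forall\,t\in[0,t_\star]\,,
\]
where $C$ is independent of $t_\star$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\tau:=1+t$ and $\omega:=\sqrt{\tau+|x|^2}$. From $e^{-V}\le|x|^{-\gamma}$ and a scaling in $x$, we get
\begin{equation}\label{scaling}
\int\bangle v^b\,\omega^{-a}\,d\mu\le C\,\tau^{\frac{n-a}2}\qquad\mbox{if}\quad a>n\,,\;b\ge0\,.
\end{equation}
Since $\kappa<k$, we can choose $p\in(1,2)$ so close to $1$ that
\[
q:=k\,(2-p)>\kappa\,p+n\,(p-1)\,,\quad\mbox{and we set}\quad\alpha:=\tfrac12\,\big(q-n\,(p-1)\big)>0\,.
\]
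We apply Lemma~\ref{lem:diss} with the truncation $\phi:=\omega^q\,(1+\eps\,\omega)^{-q-d}$ of the weight $\omega^q$. Uniformly in $\eps>0$, we have $|\partial_t\phi|\le C\,\phi/\omega^2$ and $|\nabla\phi|\le C\,\phi/\omega$. Let $N:=\int\phi\,h^p\,d\mu$. By H\"older's inequality,
\[
N(0)\le J_k(0)^{2-p}\,\|h(0)\|^{2(p-1)}\le1\,.
\]

The point is that the flux of $g^2=h^p$ vanishes at local equilibrium. Indeed, as $\op\Pi v=0$,
\[
\big|\op\Pi(v\,g^2)\big|^2=\big|\op\Pi\big(v\,(g+\op\Pi g)\,g^\perp\big)\big|^2\le2\,d\;\op\Pi\big(\bangle v^2g^2\big)\;\op\Pi|g^\perp|^2\,.
\]
Hence $|\nabla\phi\cdot\op\Pi(v\,g^2)|\le2\,(p-1)\,\phi\,\op\Pi|g^\perp|^2+C\,\phi\,\omega^{-2}\,\op\Pi(\bangle v^2g^2)$, and~\eqref{diss} gives
\[
\tau\,N'\le C\int X\,\phi\,h^p\,d\mu\le\frac\alpha2\,N+C\int X^m\,\omega^q\,h^p\,d\mu\,,\qquad X:=\frac{\tau\,\bangle v^2}{\omega^2}\,.
\]
The second step is Young's inequality, which we use with $m:=1+(q+n)/2$. Then $X^m\,\omega^q=\tau^m\,\bangle v^{2m}\,\omega^{-n-2}$. H\"older's inequality with exponents $2/p$ and $2/(2-p)$, together with~\eqref{scaling}, shows that
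\[
\int X^m\,\omega^q\,h^p\,d\mu\le C\,\tau^{\frac q2+\frac n4\,(2-p)}\,\|h\|^p\le C\,\Lambda^p\,\tau^\alpha\,.
\]
Thus $(\tau^{-\alpha/2}N)'\le C\,\Lambda^p\,\tau^{\alpha/2-1}$. Integrating and letting $\eps\to0$, we obtain $\int\omega^q\,h^p\,d\mu\le C\,\Lambda^p\,\tau^\alpha$. Finally, we use~\eqref{scaling} with $a:=(q-\kappa\,p)/(p-1)>n$ to conclude that
\[
J_\kappa\le\int\omega^\kappa\,h\,d\mu\le\Big(\int\omega^q\,h^p\,d\mu\Big)^{\frac1p}\Big(\int\omega^{-a}\,d\mu\Big)^{\frac{p-1}p}\le C\,\Lambda\,\tau^{\frac\alpha p+\frac{(n-a)(p-1)}{2p}}=C\,\Lambda\,\tau^{\frac\kappa2}\,.\qedhere
\]
\end{proof}

\subsection{Decay rate and optimality}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa\in(\gamma/2,k)$ and let $\theta:=\gamma/(2\kappa)\in[0,1)$. For any $t_\star>0$, the quantity
\[
\Lambda:=\max\Big\{1,\sup_{0\le t\le t_\star}(1+t)^{n/4}\,\|h(t)\|\Big\}
\]
is finite by~\eqref{energy}. H\"older's inequality, $J_0\le1$ and Lemma~\ref{lem:moments} give
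\[
J_{\gamma/2}(t)\le J_0^{1-\theta}\,J_\kappa(t)^\theta\le C\,\Lambda^\theta\,(1+t)^{\gamma/4}\qquad\forall\,t\in[0,t_\star]\,.
\]
Let $\delta\in(0,1)$. If $1/\delta\le t\le t_\star$, then Lemma~\ref{lem:hypo} with $R=\sqrt{\delta\,t}$ yields, since $n+\gamma=d$,
\[
(1+t)^{n/2}\,\|h(t)\|^2\le C\,\delta\,\Lambda^2+C\,\delta^{-d/2}\,\Lambda^{2\theta}\,.
\]
If $t\le1/\delta$, the left-hand side is at most $(2/\delta)^{d/2}$ by~\eqref{norm} and~\eqref{energy}. Therefore
\[
\Lambda^2\le C_0\,\delta\,\Lambda^2+C_0\,\delta^{-d/2}\,\Lambda^{2\theta}
\]
for some $C_0\ge1$ independent of $\delta$ and $t_\star$. We choose $\delta=1/(2\,C_0)$. As $\theta<1$, this bounds $\Lambda$ independently of $t_\star$, which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:moments}, we have $J_\kappa(t)\le C\,(1+t)^{\kappa/2}$ for all $t\ge0$. By Markov's inequality, there is a constant $A$ such that at least half of the mass lies in $\Omega_t:=\{(x,v):|x|\le A\,\sqrt{1+t}\,\}$ at every time $t$. Hence
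\[
\tfrac14\,J_0^2\le\mu(\Omega_t)\,\|h(t)\|^2\le C\,A^n\,(1+t)^{n/2}\,\|h(t)\|^2\,.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Weighted convolution inequalities}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Since $0\le\gamma<d$, the weight $e^{-V}=\bangle x^{-\gamma}$ satisfies the $A_1$ condition
\begin{equation}\label{A1}
\int_{B_s(z)}e^{-V}\,dx\le C\,s^d\,e^{-V(z)}\qquad\forall\,z\in\R^d\,,\;s>0\,.
\end{equation}
Indeed, if $s\le\bangle z/2$, then $\bangle x\ge\bangle z/2$ on $B_s(z)$. Otherwise $B_s(z)\subset B_{3s}(0)$, and the integral is at most $\int_{B_{3s}(0)}|x|^{-\gamma}\,dx=C\,s^{d-\gamma}\le C\,s^d\,\bangle z^{-\gamma}$.

Let $\psi\in\mathrm C_c^\infty(B_1)$ and $\psi_s:=s^{-d}\psi(\cdot/s)$. Combining~\eqref{A1} with the Cauchy-Schwarz and Minkowski inequalities respectively, we get, with constants depending on $\psi$,
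\begin{align}
\|\psi_s*u\|_V^2&\le\frac C{s^d}\int_{\R^d}|u(z)|^2\int_{B_s(z)}e^{-V}\,dx\,dz\le C\,\|u\|_V^2\,,\label{conv2}\\
\|\psi_s*u\|_V&\le\int_{\R^d}|u(z)|\,\|\psi_s(\cdot-z)\|_V\,dz\le C\,s^{-d/2}\int_{\R^d}|u|\,e^{-V/2}\,dz\,.\label{conv1}
\end{align}
The estimate of $\eta_R*u$ is~\eqref{conv1} with $\psi=\eta$.

Now take $\psi(y)=y\,\eta(y)$, so that $\op K_RF=\int_0^R\psi_s*F\,ds$, with summation over the components. Since $\nabla(\psi_s)=s^{-1}(\nabla\psi)_s$, it follows from~\eqref{conv2} that
\[
\|\op K_RF\|_V\le C\,R\,\|F\|_V\quad\mbox{and}\quad\|\nabla(\op K_R-\op K_1)F\|_V\le C\,\log R\;\|F\|_V\,.
\]
It remains to consider $\nabla\op K_1$. This operator is bounded on $\mathrm L^2(dx)$, because its Fourier symbol is bounded by
\[
|\xi|\int_0^1|\widehat\psi(s\,\xi)|\,ds\le C\int_0^\infty\frac{|\xi|\,ds}{(1+s\,|\xi|)^2}\le C\,.
\]
The restriction of $\op K_1F$ to $B_1(z)$ depends only on the restriction of $F$ to $B_2(z)$, so that
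\[
\int_{B_1(z)}|\nabla\op K_1F|^2\,dx\le C\int_{B_2(z)}|F|^2\,dx\,.
\]
We multiply by $e^{-V(z)}$ and integrate in $z$. As $V$ is Lipschitz continuous, $e^{-V(z)}$ is comparable to $e^{-V(x)}$ for $|x-z|\le2$, and we conclude that $\|\nabla\op K_1F\|_V\le C\,\|F\|_V$.
\end{proof}

\begin{remark}
The restriction $R\ge1$ was used only for $\nabla\op K_R$. By~\eqref{inverse}, we therefore have $\|u\|_V\le C\,R\,\|\nabla u\|_V+C\,R^{-d/2}\int|u|\,e^{-V/2}\,dx$ for all $R>0$. Optimizing in $R$ recovers the case $k=\gamma/2$ of the Caffarelli-Kohn-Nirenberg inequality of~\cite[Theorem~B.1]{BDS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
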